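# Ground states of aggregation–diffusion energies on hyperbolic space: sharp existence criteria and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Fetecau and Park gave sufficient conditions for a free energy with porous-medium exponent $m>1$ and an attractive potential to have a minimizer on $\mathbb H^n$. For $m\ge2$ we give a necessary and sufficient condition, valid for every attractive potential and every noncompact manifold with cocompact isometry group. On $\mathbb H^n$ we prove that the minimizer is unique up to isometry for $m\ge2$, and that uniqueness can fail for each $1<m<2$. For $1<m<2$ we extend existence to critically singular potentials, with the sharp constant.

## 1. Results

Let $M$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$ whose isometry group acts cocompactly. Examples are the hyperbolic space $\mathbb H^n$ of curvature $-1$, all noncompact homogeneous manifolds, and noncompact universal covers of closed manifolds. Fix $o\in M$ and write $|x|=d(o,x)$ and $B_r=B_r(o)$. On $\mathbb H^n$, let $V(r)=|B_r|$.

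A *potential* is a nonconstant nondecreasing function $h:(0,\infty)\to\mathbb R$, normalized so that $h(\infty)\in\{0,\infty\}$. Write $h=h_+-k$, where $k=\max(-h,0)$. For a kernel $g$, set
$$g*\rho(x)=\int g(d(x,y))\rho(y)\,dy,\qquad I_g(\rho,\sigma)=\int\sigma\,(g*\rho),\qquad I_g(\rho)=I_g(\rho,\rho).$$
For $m>1$, put $\lambda=n(m-1)$ and
$$S(\rho)=\int\rho^m,\qquad E[\rho]=\frac{S(\rho)}{m-1}+\frac12I_h(\rho),$$
with $E[\rho]=-\infty$ if $I_k(\rho)=\infty$. Let $\mathcal A_t$ be the set of nonnegative $\rho\in L^m$ of mass $t$, and let $e(t)=\inf_{\mathcal A_t}E$. A *ground state* is a $\rho\in\mathcal A_1$ with $E[\rho]=e(1)>-\infty$. Extending $E$ to all probability measures by relaxation, as in [1], does not change the infimum.

### Previous results

Carrillo, Fetecau and Park [1] proved that a ground state exists on $\mathbb H^n$ under two hypotheses. The first is that $r^\alpha h(r)\to0$ as $r\to0$ for some $0<\alpha<\min(\lambda,n)$. The second, imposed when $m\le2$ and $h(\infty)=0$, is
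$$K:=\sup_{r>0}k(r)V(r/2)^{m-1}>\frac2{m-1}.\tag{1}$$
They also proved compact support when $h(\infty)=\infty$, and nonexistence for sufficiently singular potentials. To my knowledge these are the best results for $m>1$ on noncompact curved spaces. The papers [2, 3] treat $m\le1$.

On $\mathbb R^n$, existence goes back to Lions [4], and the threshold $\int k>2$ for $m=2$ is due to [5, 6]. For the critical potential $-\chi r^{-\lambda}$, ground states exist for exactly one value $\chi=\chi_c$ [7, 8]. Delgadino, Yan and Yao [9] proved uniqueness of steady states on $\mathbb R^n$ for $m\ge2$, for smooth $h$ with $h'>0$ and growth bounds. They also constructed multiple steady states for $1<m<2$.

### New results

Let $\|k\|_{2\to2}\in[0,\infty]$ be the norm of $\rho\mapsto k*\rho$ on $L^2(M)$.

**Theorem 1.** *Let $m\ge2$. A ground state exists on $M$ if and only if both of the following hold:*

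1. $\int_0^1k(r)r^{n-1}dr<\infty$;
2. *in the case $m=2$ and $h(\infty)=0$, also $\|k\|_{2\to2}>2$.*

On $\mathbb H^n$ this is explicit, by Herz's formula [10]:
$$\|k\|_{2\to2}=\int_{\mathbb H^n}k(|x|)\varphi_0(|x|)\,dx,$$
where $\varphi_0(r)$ is the mean of $(\cosh r-\xi_1\sinh r)^{-(n-1)/2}$ over $\xi\in\mathbb S^{n-1}$. On $\mathbb H^3$, condition 2 reads $2\pi\int_0^\infty k(r)\,r\sinh r\,dr>1$. Thus $h=-\chi e^{-r}$ has a ground state for every $\chi>0$, whereas (1) requires $\chi>4/\pi$.

**Theorem 2.** *Let $m>1$ and let $h$ be any potential.*

*(a) Every ground state on $M$ is bounded and compactly supported.*

*(b) On $\mathbb H^n$, every ground state is continuous and radially nonincreasing about some point.*

*(c) On $\mathbb H^n$ with $m\ge2$, there is at most one ground state up to isometry.*

*(d) For each $1<m<2$, some smooth, bounded, strictly increasing potential on $\mathbb H^n$ has two nonisometric ground states.*

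For $1<m<2$, let $C_*$ be the best constant in
$$\iint_{\mathbb R^n\times\mathbb R^n}\frac{f(x)f(y)}{|x-y|^\lambda}\,dx\,dy\le C_*\Big(\int f\Big)^{2-m}\int f^m\qquad(f\ge0).\tag{2}$$
Define
$$\chi_c=\frac2{(m-1)C_*},\qquad\Lambda=\frac{m-1}2\sup_{\rho\in\mathcal A_1}\frac{I_k(\rho)}{S(\rho)}.$$
Let $\chi_-$ and $\chi_+$ be the lower and upper limits of $r^\lambda k(r)$ as $r\to0$.

**Theorem 3.** *Let $1<m<2$.*

*(a) If $\chi_->\chi_c$ or $\chi_+=\infty$, then $e(1)=-\infty$.*

*(b) Let $\chi_+<\chi_c$. If $h(\infty)=\infty$, a ground state exists on $M$. If $h(\infty)=0$, one exists when $\Lambda>1$ and none exists when $\Lambda<1$.*

*(c) On $\mathbb H^n$ with $h(\infty)=0$, we have $\frac{m-1}2K\le\Lambda\le C(n,m)K$. If moreover $\chi_+<\chi_c$ and $k(r)V(r/2)^{m-1}\to0$ as $r\to\infty$, a ground state exists if and only if $\Lambda\ge1$.*

**Theorem 4.** *On $\mathbb H^n$, let $1<m<2$ and $h=-\chi r^{-\lambda}$. A ground state exists for $0<\chi<\chi_c$, and $e(1)=-\infty$ for $\chi>\chi_c$. At $\chi=\chi_c$, the energy is bounded below if and only if $\lambda\le2$, and a ground state exists if $\lambda<2$.*

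For $1<m<2$, the borderline cases outside these statements remain undecided. One of them is attainment at $\chi=\chi_c$, $\lambda=2$.

The compactness argument follows Lions's method [4]; see [11] for its use with local equations on such manifolds. For uniqueness we use the interpolation of [9]. The main new ingredient is Proposition 10, which shows that the interaction energy on $\mathbb H^n$ is convex along this interpolation.

Besides Herz's formula, we quote three results.

* **(R)** [12] On $\mathbb H^n$, $I_g(\rho,\sigma)\le I_g(\rho^*,\sigma^*)$ for nonnegative integrable $\rho,\sigma$ and nonincreasing $g\ge0$. The star denotes symmetric decreasing rearrangement about $o$.
* **(O)** [8] Equality in (2) is attained by a radial, bounded, compactly supported probability density.
* **(B)** [13, §5], following Aubrun and Fradelizi. For a closed half-space $H\subset\mathbb H^n$ with reflection $\iota$, the polarization of a set $A$ is $A^H=(A\cap\iota A)\cup((A\cup\iota A)\cap H)$. If $A$ is compact and convex with nonempty interior, and every $A^H$ is convex, then $A$ is a ball.

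## 2. Basic estimates and compact support

By cocompactness, normal coordinates on small balls are nearly isometric, uniformly in the centre. Balls of a given radius have volumes bounded above and below. Compact sets can be moved arbitrarily far by isometries, so $M$ has infinite volume. Spreading mass therefore gives $e(t)\le0$ when $h(\infty)=0$.

Put $[g]_q=\sup_x\|g(d(x,\cdot))\|_q$. Young's inequality for symmetric kernels gives $\|g*\rho\|_s\le[g]_q\|\rho\|_p$ when $1+1/s=1/p+1/q$. In particular,
$$I_g(\rho,\sigma)\le[g]_{p'/2}\|\rho\|_p\|\sigma\|_p\qquad(1<p\le2).\tag{3}$$

Consider the local condition
$$\int_0^1k(r)r^{n-1}dr<\infty\ \text{ if }m\ge2,\qquad\chi_+<\infty\ \text{ if }m<2.\tag{L}$$
If (L) fails, then $e(1)=-\infty$. For $m\ge2$, the indicator of a ball has $I_k=\infty$. For $m<2$, the uniform probability density on a small ball $B_{r/2}$ has energy at most $Cr^{-\lambda}+h(r)/2$. In Sections 2 and 3 we therefore assume (L).

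Let $p=\min(m,2)$, $k_\delta=k1_{(0,\delta)}$ and $\eta(\delta)=[k_\delta]_{p'/2}$. Then $\eta(\delta)\to0$ as $\delta\to0$; for $m<2$ this holds because $\lambda m'/2=nm/2<n$. For $0<\delta<R$ and $\rho,\sigma\ge0$,
$$I_k(\rho,\sigma)\le\eta(\delta)\|\rho\|_p\|\sigma\|_p+k(\delta)\iint_{d(x,y)<R}\rho(x)\sigma(y)+k(R)\|\rho\|_1\|\sigma\|_1.\tag{4}$$
If $m\ge2$, then $\rho^2\le\rho+\rho^m$. Taking $\delta$ small gives
$$E[\rho]\ge\frac{S(\rho)}{2(m-1)}-Ct\qquad(\rho\in\mathcal A_t,\ t\le1,\ m\ge2).\tag{5}$$

**Lemma 5.** *Let $t>0$, and let $\rho\in\mathcal A_t$ satisfy $E[\rho]=e(t)>-\infty$. Then $\rho$ is bounded and compactly supported, and*
$$\tfrac m{m-1}\rho^{m-1}=(\mu-h*\rho)_+\ \text{ a.e.},\qquad t\mu=\tfrac m{m-1}S(\rho)+I_h(\rho).\tag{6}$$
*If $h(\infty)=0$, then $\mu<0$.*

*Proof.* Let $\Phi=\frac m{m-1}\rho^{m-1}+h*\rho$. Take a bounded, compactly supported $\sigma\in\mathcal A_t$ such that $h_+*\rho$ is bounded on $\{\sigma>0\}$. Differentiating $E[(1-\varepsilon)\rho+\varepsilon\sigma]$ at $0^+$ gives $\int\Phi\sigma\ge\int\Phi\rho=t\mu$. Hence $\Phi\ge\mu$ a.e., with equality where $\rho>0$. This is (6).

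*Boundedness.* By (6), $\rho^{m-1}\le C_\delta+k_\delta*\rho$.

If $m\ge2$, choose $\delta$ with $[k_\delta]_1\le\frac12$. Since $\rho\le1+\rho^{m-1}$, we have $\rho\le C+k_\delta*\rho$. Then $u=(\rho-2C)_+$ satisfies $u\le k_\delta*u$, and integration gives $u=0$.

If $m<2$, choose $q$ with $m'/2<q<1/(m-1)$, so that $[k_\delta]_q<\infty$. Suppose $\rho\in L^{1/a}$ with $a\le1/m$. If $a\le1/q'$, then $\rho\in L^{q'}$, and Hölder's inequality shows that $\rho$ is bounded. Otherwise Young's inequality, together with $\rho\in L^1$, gives $\rho\in L^{1/a_1}$ for $a_1=(a-1/q')/(m-1)$. Since
$$(m-1)(a-a_1)\ge\frac1{q'}-\frac{2-m}m>0,$$
finitely many steps suffice.

*Compact support.* We have
$$k*\rho(x)\le[k_\delta]_1\|\rho\|_\infty+k(\delta)\int_{B_R(x)}\rho+k(R)t,$$
so $k*\rho\to0$ at infinity. If $h(\infty)=\infty$, then $h*\rho\to\infty$, and (6) gives compact support. If $h(\infty)=0$, integrability of $\rho$ forces $\mu\le0$, and $\mu<0$ gives compact support.

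It remains to exclude $h(\infty)=\mu=0$. In that case $\frac m{m-1}\rho^{m-1}=k*\rho$. Choose $r_0$ with $k(r_0)>0$. Any nonzero nonnegative solution of this equation is positive a.e. within distance $r_0$ of its support. By connectedness it is positive a.e. on $M$.

If $m>2$, integrate the equation over $B=B_{r_0/2}(x)$ and divide by $\int_B\rho$. This gives
$$k(r_0)|B|\le\tfrac m{m-1}\|\rho\|_{L^\infty(B)}^{m-2},$$
which fails as $x\to\infty$.

If $m\le2$, then (6) gives $0\ge e(t)=\frac{2-m}{2(m-1)}S(\rho)$. So $m=2$ and $e(t)=0$. The quadratic form $\mathcal Q(u)=2\|u\|_2^2-I_k(u)$ then satisfies $\mathcal Q(u)\ge\mathcal Q(|u|)\ge0$ on $L^1\cap L^2$. Its zeros form a linear space, closed under absolute values, and they solve $2u=k*u$.

For any isometry $\iota$, the positive and negative parts of $\rho-\rho\circ\iota$ are therefore solutions. They have equal masses and cannot both be positive a.e., so both vanish. Thus $\rho$ is invariant under all isometries, which contradicts $0<\int\rho<\infty$. ∎

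This proves Theorem 2(a).

## 3. Compactness and proof of Theorem 1

We use three facts about sequences $\rho_j\ge0$ of mass at most $1$ with $S(\rho_j)\le C$.

**Continuity.** Suppose $\rho_j$ is tight and $\rho_j\rightharpoonup\rho$ in $L^m$. Then $\rho_j\otimes\rho_j$ is tight and converges weakly in $L^m(M\times M)$. Hence $I_g(\rho_j)\to I_g(\rho)$ for bounded $g$. By (3) this also holds for $g=k$. Truncating $h_+$ gives $E[\rho]\le\liminf E[\rho_j]$.

**Nonvanishing.** Suppose $I_k(\rho_j)\ge c>0$. By (4) there are $R,c'>0$, depending on the sequence only through $c$ and $C$, and points $x_j$ with $\int_{B_R(x_j)}\rho_j\ge c'$. Move the $x_j$ into a fixed compact set by isometries. A subsequence then has a weak limit of mass at least $c'$.

**Splitting.** Let $h(\infty)=0$. If $\rho_j$ is minimizing for $e(t)$ and $\rho_j\rightharpoonup\rho\in\mathcal A_s$, then
$$e(t)\ge E[\rho]+e(t-s).\tag{7}$$
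To see this, let $R_j\to\infty$ so slowly that the mass of $\rho_j'=\rho_j1_{B_{R_j}}$ tends to $s$. Then $\rho_j'$ is tight and converges weakly to $\rho$. Put $\rho_j''=\rho_j-\rho_j'$. By (4) and tightness, $I_k(\rho_j',\rho_j'')\to0$. Thus $E[\rho_j]=E[\rho_j']+E[\rho_j'']+o(1)$. If $s<t$, normalizing $\rho_j''$ to mass $t-s$ changes its energy by $o(1)$. If $s=t$, then $I_k(\rho_j'')\to0$ by (4). In both cases (7) follows.

**Lemma 6.** *Let $\rho_j$ be a minimizing sequence for $e(1)$ with $S(\rho_j)$ bounded.*

*(i) If $h(\infty)=\infty$, a ground state exists.*

*(ii) Let $h(\infty)=0$. Suppose that $m\le2$ and $e(1)<0$, or that $m<2$ and $\liminf I_k(\rho_j)>0$. Then there is a ground state $\rho$ with $S(\rho_j)\to S(\rho)$ along a subsequence.*

*Proof.* By (4), $I_k(\rho_j)$ is bounded, so $e(1)$ is finite.

(i) Here $I_{h_+}(\rho_j)$ is bounded, so $h_+*\rho_j(x_j)\le C$ for some points $x_j$. Moving the $x_j$ into a fixed compact set makes the sequence tight. Any weak limit point is a ground state.

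(ii) In both cases nonvanishing gives a weak limit $\rho$ of mass $s>0$. For $0<\tau<1$ and $\sigma\in\mathcal A_\tau$ we have $E[\sigma]\ge\tau^2E[\sigma/\tau]$, strictly if $m<2$. If $s<1$, then (7) gives
$$e(1)\ge\big(s^2+(1-s)^2\big)e(1)\ge e(1).$$
The first inequality is strict if $m<2$, and the second is strict if $e(1)<0$. Hence $s=1$, the sequence is tight, and $\rho$ is a ground state. Since $E$ and $I_k$ converge, so does $S$. ∎

**Proof of Theorem 1.** Condition 1 is (L), which is necessary. Assume it. By (5), minimizing sequences are bounded in $L^m$. Lemma 6(i) settles $h(\infty)=\infty$, so let $h(\infty)=0$.

For $m=2$, we have $e(1)<0$ exactly when $\|k\|_{2\to2}>2$. In that case Lemma 6(ii) gives a ground state. Conversely, a ground state has $2e(1)=\mu<0$ by Lemma 5.

Let $m>2$. Placing compactly supported near-minimizers disjointly shows that $e(s+t)\le e(s)+e(t)$. Also $E[\varepsilon1_{B_1}]<0$ for small $\varepsilon>0$. So $e$ is nonincreasing and negative on $(0,1]$.

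Start with $t_0=1$. While $t_{i-1}>0$, apply nonvanishing and (7) to a minimizing sequence for $e(t_{i-1})$. This gives $\rho^i$ of mass $s_i>0$ with
$$e(t_{i-1})\ge E[\rho^i]+e(t_i),\qquad t_i=t_{i-1}-s_i.$$
Subadditivity gives $E[\rho^i]=e(s_i)$. Hence $\rho^i$ is compactly supported by Lemma 5, and $S(\rho^i)\le Cs_i$ by (5).

Suppose $t_i\ge\tau>0$ for all $i$. Then each of these minimizing sequences eventually has $I_k\ge|e(\tau)|$ and $S\le C$. Nonvanishing gives $s_i\ge c'>0$ for all $i$, which is impossible.

So the process either stops with $t_i=0$ or has $t_i\to0$. In the latter case $e(t_i)\to0$ by (5). In both cases $\sum s_i=1$ and $\sum E[\rho^i]\le e(1)$. Move the $\rho^i$ by isometries so that their supports are disjoint. Their sum lies in $\mathcal A_1$, and its energy is at most $\sum E[\rho^i]$ because $h\le0$. It is a ground state. ∎

## 4. The range $1<m<2$

The following is a version of the Hardy–Littlewood–Sobolev inequality of [1] with the sharp leading constant. The proof uses IMS-type localization.

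**Lemma 7.** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that $I_{r^{-\lambda}}(\rho)\le(C_*+\varepsilon)S(\rho)+C_\varepsilon$ for all $\rho\in\mathcal A_1$.*

*Proof.* Take a maximal $r_1$-separated set $\{x_i\}$ in $M$. Put $\psi_i=(2r_1-d(\cdot,x_i))_+$ and $\phi_i=\psi_i/(\sum_j\psi_j^2)^{1/2}$. The supports have bounded overlap, so
$$\sum_i\phi_i(x)\phi_i(y)=1-\tfrac12\sum_i(\phi_i(x)-\phi_i(y))^2\ge1-Cd(x,y)^2.$$
Let $a_i=\int\phi_i\rho$. Jensen's inequality gives $\sum a_i^2\le1$, and Hölder's inequality then gives $\sum a_i^{2-m}\phi_i^m\le1$. For small $r_1$, applying (2) in normal coordinates yields
$$\sum_iI_{r^{-\lambda}}(\phi_i\rho)\le(C_*+\tfrac\varepsilon2)\sum_ia_i^{2-m}\int\phi_i^m\rho^m\le(C_*+\tfrac\varepsilon2)S(\rho).$$
Hence $I_{r^{-\lambda}}(\rho)\le\delta^{-\lambda}+(1-C\delta^2)^{-1}(C_*+\frac\varepsilon2)S(\rho)$ for all small $\delta$. ∎

**Proof of Theorem 3.** (a) The case $\chi_+=\infty$ was treated in Section 2. Let $f$ be the optimizer in (O), and let $\rho_\varepsilon$ be the density of the image of $f\,dx$ under $x\mapsto\exp_o(\varepsilon x)$. If $\chi_c<\chi<\chi_-$, then
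$$\limsup_{\varepsilon\to0}\varepsilon^\lambda E[\rho_\varepsilon]\le\frac{1-\chi/\chi_c}{m-1}\int f^m<0.$$

(b) We have $k\le\chi r^{-\lambda}+C$ for some $\chi<\chi_c$. By Lemma 7,
$$E\ge cS-C\quad\text{on }\mathcal A_1,\qquad c>0.\tag{8}$$
If $h(\infty)=\infty$, apply Lemma 6(i). Let $h(\infty)=0$. If $\Lambda>1$, then $e(1)<0$ and Lemma 6(ii) applies. If $\Lambda<1$, then $E>0$ on $\mathcal A_1$ while $e(1)=0$.

(c) Uniform densities on balls give the lower bound on $\Lambda$. For the upper bound, put $k_*(r)=V(r/2)^{1-m}$. We must prove the Kunze–Stein type estimate
$$I_{k_*}\le CS\quad\text{on }\mathcal A_1.\tag{9}$$
With $\gamma=(n-1)(m-1)/2$, we have $k_*\le C(r^{-\lambda}1_{r<1}+e^{-\gamma r})$. The first kernel contributes at most $CS$: use Lemma 7 if $S\ge1$, and the bound $CS^{2/m}$ from (3) if $S\le1$.

For the second kernel, (R) lets us take $\rho$ radial. If $\theta=\angle xoy$, the law of cosines gives $e^{d(x,y)}\ge\frac12e^{|x|+|y|}\sin^2(\theta/2)$. Since $2\gamma<n-1$, the angular integral converges, and
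$$I_{e^{-\gamma r}}(\rho)^{1/2}\le C\int\rho\,e^{-\gamma|x|}\le C\int\rho\,V(|x|)^{-(m-1)/2}.$$
Split the last integral at $V(|x|)=v:=S^{-1/(m-1)}$. By Hölder's inequality it is at most
$$v^{-(m-1)/2}+S^{1/m}\Big(\int_0^v\tau^{-m/2}d\tau\Big)^{1/m'}=CS^{1/2}.$$
This proves (9).

It remains to treat $\Lambda=1$, where $e(1)=0$. Choose $\rho_j\in\mathcal A_1$ with $E[\rho_j]/S(\rho_j)\to0$. By (8), $S(\rho_j)$ is bounded, so the sequence is minimizing. For any $\varepsilon>0$, the decay hypothesis gives $k\le k_R+\varepsilon k_*$ for some $R$. By (3) and (9),
$$I_k/S\le C_RS^{2/m-1}+C\varepsilon.$$
Since $I_k(\rho_j)/S(\rho_j)\to2/(m-1)$, both $S(\rho_j)$ and $I_k(\rho_j)$ stay away from zero. Lemma 6(ii) applies. ∎

**Proof of Theorem 4.** Here $K=\infty$, so $\Lambda=\infty$ and $e(1)<0$. Theorem 3 settles $\chi\ne\chi_c$. Let $\chi=\chi_c$. The Jacobian of $\exp_o$ is
$$\Theta(r)=(\sinh r/r)^{n-1}=1+\tfrac{n-1}6r^2+O(r^4).$$

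*The case $\lambda\le2$.* By (R) it suffices to consider radially nonincreasing $\rho\in\mathcal A_1$. These satisfy $\rho(x)\le1/V(|x|)\le C|x|^{-n}$. For $\delta\le1$, put $\rho'=\rho1_{B_\delta}$, $\rho''=\rho-\rho'$ and $t=\int\rho'$. Since $\exp_o^{-1}$ is $1$-Lipschitz, (2) gives
$$I_{r^{-\lambda}}(\rho')\le C_*t^{2-m}\int(\rho')^m\Theta(|x|)^{m-1}\le C_*t^{2-m}S(\rho')+C\delta^{2-\lambda}.$$
The last step uses $\rho^m|x|^2\le C\rho|x|^{2-\lambda}$. Therefore
$$E[\rho]\ge\frac{1-t^{2-m}}{m-1}S(\rho')-C\delta^{2-\lambda}-\|k*\rho''\|_\infty.\tag{10}$$
Moreover $\|k*\rho''\|_\infty\le[k_\varepsilon]_1/V(\delta)+k(\varepsilon)(1-t)$ for every $\varepsilon>0$. Thus $E$ is bounded below.

Now let $\lambda<2$. Suppose a radially nonincreasing minimizing sequence has $S(\rho_j)\to\infty$. Since $S(\rho_j'')\le V(\delta)^{1-m}$, inequality (10) forces $t_j\to1$. Then $\|k*\rho_j''\|_\infty\to0$, so $e(1)\ge-C\delta^{2-\lambda}$. Letting $\delta\to0$ contradicts $e(1)<0$. Hence Lemma 6(ii) gives a ground state.

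*The case $\lambda>2$.* We expand $E[\rho_\varepsilon]$, with $\rho_\varepsilon$ as above. First,
$$S(\rho_\varepsilon)=\varepsilon^{-\lambda}\int f^m\Theta(\varepsilon|x|)^{1-m}dx.$$
In normal coordinates, the squared length of a vector $v$ at $z$ is $|v|^2+(\frac13+O(|z|^2))|z\wedge v|^2$. Measuring the straight segment gives, for $x,y\in\operatorname{supp}f$,
$$\varepsilon^{-2}d(\exp_o\varepsilon x,\exp_o\varepsilon y)^2\le|x-y|^2+(\tfrac13\varepsilon^2+C\varepsilon^4)|x\wedge y|^2.$$
Note that $|x\wedge y|\le C|x-y|$ there. The Euclidean energy of $f$ is zero, so $\varepsilon^\lambda E[\rho_\varepsilon]\le\varepsilon^2E_1+O(\varepsilon^4)$, where
$$E_1=-\frac{n-1}6\int f^m|x|^2+\frac{\chi_c\lambda}{12}\iint\frac{|x\wedge y|^2}{|x-y|^{\lambda+2}}f(x)f(y).$$

Let $\theta$ be the angle between $x$ and $y$. Then $\partial_\theta|x-y|^{-\lambda}=-\lambda|x-y|^{-\lambda-2}|x||y|\sin\theta$. Since $f$ is radial, integration by parts in $\theta$ gives
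$$\lambda\iint\frac{|x\wedge y|^2}{|x-y|^{\lambda+2}}f(x)f(y)=(n-1)\iint\frac{x\cdot y}{|x-y|^\lambda}f(x)f(y).$$
For small $\tau$, the function $(1+\tau x_i)f$ is a probability density, and $f$ minimizes the Euclidean energy. Summing the second variations over $i$ gives
$$\chi_c\iint\frac{x\cdot y}{|x-y|^\lambda}f(x)f(y)\le m\int f^m|x|^2.$$
Hence $E_1\le-\frac{(n-1)(2-m)}{12}\int f^m|x|^2<0$. As $\lambda>2$, we conclude that $E[\rho_\varepsilon]\to-\infty$. ∎

## 5. A concavity theorem for hyperbolic balls

From now on $M=\mathbb H^n$. Let $\omega_j=|\mathbb S^j|$ and
$$\mathcal T=\{(r,s,\delta):|r-s|<\delta<r+s\}.$$
This is the set of side lengths of nondegenerate triangles, so it is symmetric in its three entries. Let $L(r,s;\delta)$ be the volume of the intersection of two balls of radii $r,s$ whose centres are at distance $\delta$.

**Lemma 8.** *Outside $\mathcal T$, $\partial_\delta L=0$. In $\mathcal T$,*
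$$\partial_\delta L(r,s;\delta)=-\frac{\omega_{n-2}}{n-1}\sinh^{n-1}p,$$
*where $p$ is the altitude onto the side $\delta$ in the triangle with sides $r,s,\delta$.*

*Proof.* Use Fermi coordinates $(t,y)\in\mathbb R\times\mathbb H^{n-1}$ about the line of centres. The volume element is $\cosh|y|\,dt\,dy$. For fixed $|y|<\min(r,s)$, the balls cut out intervals centred at $0$ and $\delta$. Their half-lengths $l_r,l_s$ are given by $\cosh l_r=\cosh r/\cosh|y|$, and likewise for $s$.

The overlap of these intervals decreases at unit rate in $\delta$ when $|l_r-l_s|<\delta<l_r+l_s$, and is otherwise constant. As $|y|$ grows, $l_r+l_s$ decreases and $|l_r-l_s|$ does not decrease. So outside $\mathcal T$ the condition holds for no $y$. In $\mathcal T$ it holds until the two spheres meet, that is, for $|y|<p$. Integrating $\cosh|y|$ over this set gives the formula. ∎

Write $u=V(r)$, $v=V(s)$, $w=V(\delta)$, and define
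$$F(u,v,w)=\big|\{(x,y)\in B_r\times B_s:d(x,y)<\delta\}\big|.$$
This function is symmetric in its three arguments. Indeed, let $A_r$ be convolution with $1_{(0,r)}$. The kernel $|B_r(x)\cap B_s(y)|$ of $A_rA_s$ is symmetric in $x,y$, so these operators commute. And $F$ is the kernel of $A_rA_\delta A_s$ at $(o,o)$.

In $\mathcal T$, let $\theta$ be the angle opposite $\delta$:
$$\cosh\delta=\cosh(r-s)+\sinh r\sinh s\,(1-\cos\theta).\tag{11}$$
Extend it continuously by $\theta=0$ for $\delta\le|r-s|$ and $\theta=\pi$ for $\delta\ge r+s$. Put
$$\kappa=\frac{\omega_{n-2}}{(n-1)\omega_{n-1}},\qquad\phi(\theta)=(n-1)\kappa\int_0^\theta\sin^{n-2}\tau\,d\tau.$$
Thus $\phi(\theta)$ is the fraction of a sphere lying in a cap of angular radius $\theta$.

We have $F_u=L(s,\delta;r)$. The altitude onto the side $r$ has hyperbolic sine $\sinh s\sin\theta$. Polar coordinates and Lemma 8 therefore give
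$$F_{uv}=\phi(\theta),\qquad F_{uu}=-\kappa\Big(\frac{\sinh s\sin\theta}{\sinh r}\Big)^{n-1},\qquad F_{vv}=-\kappa\Big(\frac{\sinh r\sin\theta}{\sinh s}\Big)^{n-1}.\tag{12}$$
By symmetry, all second derivatives of $F$ are continuous.

**Lemma 9.** *Let $N=F-uF_u-vF_v+uvF_{uv}$. Then $N=0$ outside $\mathcal T$, and $|N|<\kappa uv\sin^{n-1}\theta$ in $\mathcal T$.*

*Proof.* Outside $\mathcal T$, $F$ equals $uv$, $uw$ or $vw$, and each gives $N=0$. Fix $r,s$ and regard $N$ as a function of $\theta\in(0,\pi)$. It tends to zero at both endpoints.

*Step 1: the derivative of $N$.* Take a triangle $oxy$ with $|x|=r$, $|y|=s$ and $d(x,y)=\delta$. Let $\theta_x,\theta_y$ be its angles at $x,y$. Let $\Sigma$ be the solid obtained by revolving the triangle about the line $xy$. Let $C_x\subset B_r(x)$ be the sector of half-angle $\theta_x$ about the direction of $y$, and define $C_y\subset B_s(y)$ likewise. Then
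$$1_{C_x}+1_{C_y}=1_{B_r(x)\cap B_s(y)}+1_\Sigma\quad\text{a.e.}\tag{13}$$

To check this, work in the half-plane bounded by $xy$ that contains $o$. The lines $xo$ and $yo$ cut it into four regions. For a point $z$, put $r'=d(z,x)$ and $s'=d(z,y)$.

* Inside the triangle, $r'+s'<r+s$. So $z$ lies in at least one of the two balls.
* In the opposite region, $r'+s'>r+s$. So $z$ does not lie in both balls.
* Inside the angle at $x$ but outside the angle at $y$, the segments $xz$ and $yo$ cross, which gives $s'-s<r'-r$. So $z\in B_r(x)$ implies $z\in B_s(y)$. The fourth region is symmetric.

In each case (13) follows. By symmetry of $F$ and (12), we have $F_w=L(r,s;\delta)$, $F_{uw}=\phi(\theta_x)$ and $F_{vw}=\phi(\theta_y)$. Integrating (13) gives $F_w-uF_{uw}-vF_{vw}=-|\Sigma|$. Hence
$$\frac{dN}{d\theta}=uv\,\phi'(\theta)-|\Sigma|\frac{dw}{d\theta}.\tag{14}$$

*Step 2: the volume of $\Sigma$.* Let $p(z)$ be the distance from $z$ to the line $xy$. Then
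$$|\Sigma|=\omega_{n-2}\int_{\triangle oxy}\sinh^{n-2}p(z)\,dz.$$
Realize the plane of the triangle as the unit hyperboloid in $\mathbb R^{1,2}$. Write points of the cone over the triangle as $X=t_0o+t_1x+t_2y=\varrho z$, with $t_i>0$. With $\zeta=\cosh\delta$,
$$\varrho^2=t_0^2+t_1^2+t_2^2+2t_0t_1\cosh r+2t_0t_2\cosh s+2\zeta t_1t_2.$$
Let $P=|\det(o,x,y)|=\sinh r\sinh s\sin\theta$. Lebesgue measure is $dX=P\,dt=\varrho^2d\varrho\,dz$.

On the cone, $\varrho\sinh p(z)$ is linear in $X$. It vanishes at $x$ and $y$, and equals $P/\sinh\delta$ at $o$ by the law of sines. So it equals $t_0P/\sinh\delta$. Integrating its $(n-2)$th power against $e^{-\varrho^2}dX$ in both coordinate systems gives
$$|\Sigma|=c_n\frac{P^{n-1}}{\sinh^{n-2}\delta}J(\zeta),\qquad J(\zeta)=\int_{(0,\infty)^3}t_0^{n-2}e^{-\varrho^2}dt,$$
with $c_n>0$. By (11), $dw/d\theta=\omega_{n-1}P\sinh^{n-2}\delta$. Thus (14) becomes
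$$\frac1{\kappa uv}\frac{dN}{d\theta}=(n-1)\sin^{n-2}\theta-Q(\theta)\sin^n\theta,\qquad Q=c(n,r,s)J(\zeta)>0.$$

*Step 3: monotonicity.* The function $J$ is strictly decreasing in $\zeta$. On the other hand, $\zeta J(\zeta)$ is increasing: the substitution $t_1=\tau/\zeta$ absorbs the factor $\zeta$ and makes $\varrho^2$ decreasing in $\zeta$.

It follows that $(1+\cos\theta)Q$ is strictly decreasing in $\theta$. By (11), $(1-\cos\theta)Q$ is a positive constant times
$$\Big(1-\frac{\cosh(r-s)}\zeta\Big)\,\zeta J(\zeta),$$
so it is strictly increasing.

The functions $g_\pm=\sin^{n-1}\theta\pm N/(\kappa uv)$ vanish at $0$ and $\pi$, and
$$g_+'=\sin^{n-2}\theta\,(1+\cos\theta)\,\big[n-1-(1-\cos\theta)Q\big],$$
$$g_-'=\sin^{n-2}\theta\,(1-\cos\theta)\,\big[(1+\cos\theta)Q-(n-1)\big].$$
Both brackets are strictly decreasing. So each $g_\pm$ first increases and then decreases, and is positive on $(0,\pi)$. ∎

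**Proposition 10.** *For each $\delta>0$, the function*
$$G_\delta(a,b)=ab\,F(1/a,1/b,V(\delta))$$
*is concave on $(0,\infty)^2$. Its Hessian is negative definite wherever the corresponding radii satisfy $(r,s,\delta)\in\mathcal T$.*

*Proof.* With $u=1/a$ and $v=1/b$, differentiation gives
$$\partial_a^2G_\delta=\frac{u^3}vF_{uu},\qquad\partial_b^2G_\delta=\frac{v^3}uF_{vv},\qquad\partial_a\partial_bG_\delta=N.$$
Outside $\mathcal T$ all three vanish. In $\mathcal T$, (12) shows that the diagonal entries are negative, with product $(\kappa uv\sin^{n-1}\theta)^2$. This exceeds $N^2$ by Lemma 9. ∎

## 6. Symmetry and uniqueness

Let $\nu=dh$, a nonzero Stieltjes measure on $(0,\infty)$. For any $D>0$,
$$h(r)=h(D+)-\int_{(0,D]}1_{r<\delta}\,d\nu(\delta)\qquad\text{for a.e. }r<D.\tag{15}$$
We apply (15) only to bounded, compactly supported densities, with $D$ larger than every distance involved. If a ground state exists, then (L) holds, so $\int_{(0,D]}V\,d\nu<\infty$. This justifies the changes in order of integration below.

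### Proof of Theorem 2(b)

Let $\rho$ be a ground state. By Lemma 5 and local integrability of $h$, the function $h*\rho$ is continuous. So $\rho$ is continuous by (6). By (R), applied to $(h(D)-h)_+$, the rearrangement $\rho^*$ is also a ground state, and it has the same $\mu$.

Since $h$ need not be strictly increasing, we give a direct rigidity argument. Write $\{\rho^*>0\}=B_R$. For a given choice of origin, put
$$\Delta(r)=\int_{B_r}(\rho^*-\rho)\ge0,$$
and call $r$ *good* if $\Delta(r)=0$. If $r$ is good, then $B_r$ maximizes $\int_A\rho$ among sets $A$ of its volume. Hence $\rho\ge\rho^*(r)$ in $B_r$ and $\rho\le\rho^*(r)$ outside, and $\rho$, $\rho^*$ are equimeasurable on $B_r$. It therefore suffices to find an origin for which all $r\le R$ are good.

**(i)** *If $o$ is a maximum point of $\rho$, every $\delta\in\operatorname{supp}\nu$ is good.*

Indeed, $\rho(o)=\rho^*(o)>0$, so (6) and (15) give $0=h*(\rho-\rho^*)(o)=\int\Delta\,d\nu$.

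**(ii)** *If $r\le R$ is good and $\delta\in\operatorname{supp}\nu$, all radii in $[|r-\delta|,r+\delta]$ are good.*

By equimeasurability, $\rho>0$ a.e. in $B_r$. So (6) and (15) give
$$0=\int_{B_r}h*(\rho-\rho^*)=\int\!\!\int_0^\infty\Delta(s)\big(-\partial_sL(r,\delta;s)\big)\,ds\,d\nu(\delta).$$
The claim follows from Lemma 8 and continuity of $\Delta$.

Suppose $\operatorname{supp}\nu$ contains some $\delta\le R$. Put $o$ at a maximum point of $\rho$. By (i) and (ii), all radii up to $2\delta$ are good. Repeating (ii) shows that all radii up to $R$ are good.

Otherwise let $\delta=\min\operatorname{supp}\nu>R$. Then $h$ is constant on $(0,\delta)$, so $\rho^*$ is constant on $B_{\delta-R}$ by (6). Together with (i), this shows that the compact sets $A=\{\rho=\max\rho\}$ and $\Omega=\operatorname{supp}\rho$ satisfy
$$|A|\ge V(\delta-R),\qquad|\Omega|\ge V(R),\qquad d\le\delta\ \text{ on }A\times\Omega.\tag{16}$$

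For any compact pair satisfying (16), inequality (R) with $g=1_{(0,\delta]}$ shows that the radii of the rearranged balls sum to at most $\delta$. So both volume bounds are equalities. Now (16) still holds if $A$ is enlarged to the convex set $\bigcap_{y\in\Omega}\overline{B_\delta(y)}$. Thus $A$ is a closed subset of full measure of this convex body, and so equals it.

Polarizing both sets preserves (16). This is because polarization preserves volume, and $d(x,y)\le d(x,\iota y)$ for $x,y\in H$. Hence every $A^H$ is convex too. By (B), $A$ is a ball of radius $\delta-R$.

Put $o$ at its centre. Then all radii up to $\delta-R$ are good. By (16), $\Omega\subset\overline{B_R}$, so $R$ is good. Applying (ii) with $r=R$ covers the remaining radii. ∎

### Proof of Theorem 2(c)

We use the height functions of [9]. Let $a:(0,1)\to(0,\infty)$ be nondecreasing, integrable and bounded away from zero. Set
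$$r_a(t)=V^{-1}(1/a(t)),\qquad H_a(t)=\int_0^ta,\qquad\rho_a=\int_0^1a(t)1_{B_{r_a(t)}}\,dt.$$
Then $\rho_a$ is a bounded, compactly supported, radially nonincreasing probability density.

Every such density $\rho$ arises in this way. Take $H_a$ to be the inverse of the concave function $\tau\mapsto\int\min(\rho,\tau)$ on $[0,\|\rho\|_\infty]$. Then $a(t)=1/|\{\rho>H_a(t)\}|$ a.e., and the layer-cake formula gives $\rho=\rho_a$.

The balls $B_{r_a(t)}$ are nested, so $\rho_a^m=\int_0^1mH_a(t)^{m-1}a(t)1_{B_{r_a(t)}}dt$. Together with (15), this gives
$$E[\rho_a]=\frac m{m-1}\int_0^1H_a^{m-1}dt+\frac{h(D+)}2-\frac12\int_{(0,D]}\int_0^1\!\!\int_0^1G_\delta(a(t),a(t'))\,dt\,dt'\,d\nu(\delta).\tag{17}$$

Take two ground states. By (b), after isometries they are $\rho_a$ and $\rho_b$. Suppose $a\ne b$ on a set of positive measure. For $m\ge2$, every term of (17) is convex along the segment from $a$ to $b$, by Proposition 10. If $m>2$, the first term is strictly convex. Then $\rho_{(a+b)/2}$ has lower energy, a contradiction.

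Let $m=2$, and let $R$ be the radius of the support of $\rho_a$. By (6), (15) and Tonelli's theorem, the radial profile of $\rho_a$ is absolutely continuous on $[0,R]$, with
$$-2\rho_a'(r)=g(r):=\int_{(0,D]}\int_0^1a(t')\big(-\partial_rL(r_a(t'),\delta;r)\big)\,dt'\,d\nu(\delta).$$
The profile vanishes at $R$. By the definition of $\rho_a$, the image of $a(t)\,dt$ under $r_a$ is therefore $-d\rho_a=\frac12g(r)\,dr$ on $(0,R]$. Hence $g(r_a(t))>0$ for a.e. $t$.

By Lemma 8, the set of $(t,t',\delta)$ with
$$a(t)\ne b(t),\qquad(r_a(t),r_a(t'),\delta)\in\mathcal T$$
then has positive $dt\,dt'\,d\nu$-measure. For each such triple, the segment from $(a(t),a(t'))$ to $(b(t),b(t'))$ is nondegenerate, and the Hessian of $G_\delta$ is negative definite at its first endpoint. So the midpoint concavity inequality is strict on this set. Again $E[\rho_{(a+b)/2}]<e(1)$, a contradiction. ∎

### Proof of Theorem 2(d)

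Let $1<m<2$. Choose $\chi_1$ so large that the potential $-\chi_1e^{-r^2}$ has $e(1)\le-1$. For $0\le\chi\le\chi_1$ and $0<\varepsilon<1$, put
$$h_\chi(r)=-\chi e^{-r^2}-\frac\varepsilon{1+r^2}.$$
Here $K=\infty$. By Theorem 3, each $h_\chi$ has a ground state, and its energy is negative. By (3),
$$E_\chi\ge\frac S{m-1}-CS^{2/m}-\frac\varepsilon2\quad\text{on }\mathcal A_1,$$
with $C$ independent of $\chi$ and $\varepsilon$. Since $2/m>1$, we can choose $s_0>0$ such that $Cs^{2/m}\le\frac s{2(m-1)}$ for $0\le s\le s_0$. Fix $\varepsilon<\min(1,s_0/(m-1))$. Then:

* No ground state has $S=s_0$, since its energy would be positive.
* For $\chi=0$, every ground state has $S<(m-1)\varepsilon/2<s_0$.
* For $\chi=\chi_1$, every ground state has $S>s_0$, since otherwise its energy would exceed $-1$.

Let $X_-$ and $X_+$ be the sets of $\chi$ admitting a ground state with $S\le s_0$ and with $S\ge s_0$, respectively. They are nonempty and cover $[0,\chi_1]$.

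Both sets are closed. Indeed, $|E_\chi-E_{\chi'}|\le|\chi-\chi'|/2$ on $\mathcal A_1$. So ground states for $\chi_j\to\chi$ form a minimizing sequence for $E_\chi$, bounded in $L^m$, and Lemma 6(ii) applies.

By connectedness, some $\chi$ lies in both sets. For this $\chi$ there are two ground states, one with $S<s_0$ and one with $S>s_0$. They are not isometric. ∎
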